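\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A Born formula on the lattice]{Inverse scattering and a Born formula
for Discrete Schr{\"o}dinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Isozaki and Korotyaev that a finitely
supported potential on ${\bf Z}^d$, $d \geq 2$, can be reconstructed from its
scattering amplitude at all energies. Continued analytically with the momentum
transfer held fixed, the amplitude converges at infinity to the Fourier
transform of the potential. This single limit replaces the inductive
reconstruction.
\end{abstract}

\maketitle


\section{Introduction}

This paper concerns the inverse scattering problem for the operator
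$\widehat H = \widehat H_0 + \widehat V$ on ${\bf Z}^d$, $d \geq 2$, where
$\widehat V$ is a real potential of finite support. Isozaki and Korotyaev
\cite[Theorem 4.4]{IsKo} proved that $\widehat V$ can be reconstructed from the
scattering amplitude $A(\lambda)$, given at all non-exceptional energies. Our
purpose is to derive their theorem from one formula (Theorem \ref{Main}). For
each $\xi \in (-\pi,\pi)^d$, we write down an energy $\lambda(s)$ and a momentum
$k(s)$ such that the kernel of $A$, continued analytically in $s$, satisfies
\begin{equation}
(2\pi)^d A\Big(\lambda(s)\,;\,k(s)+\frac{\xi}{2},\,k(s)-\frac{\xi}{2}\Big)
\to \sum_{n\in{\bf Z}^d}\widehat V(n)e^{-in\cdot\xi}
\label{S1Born}
\end{equation}
as $s \to \infty$ in the first quadrant.

For Schr{\"o}dinger operators on ${\bf R}^d$, the high-energy limit at fixed
momentum transfer is the method of Faddeev \cite{Fa56}, and continuation in the
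energy at fixed momentum transfer is familiar from dispersion relations
(Khuri \cite{Kh57}). On the lattice the spectrum is bounded, so that large
energies can be reached only by analytic continuation. We take from \cite{IsKo}
this complex Born approximation, as well as the idea of using the off-diagonal
decay of the resolvent.

What differs is the way in which the momenta go to infinity. The amplitude is a
sum over pairs of sites $m, n$, with weights $e^{-im\cdot x + in\cdot y}$. In
\cite{IsKo}, ${\rm Im}\,x$ and ${\rm Im}\,y$ grow in opposite directions. The size
of a weight is then governed by $m+n$, and the multiple scattering at one site
can dominate the Born term of another. For this reason $\widehat V$ is recovered
there by induction over the hyperplanes $n_1 + \cdots + n_d = p$. Each step
splits the remainder into four sums and uses the resolvent for the part of the
potential already found. In (\ref{S1Born}) we have
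${\rm Im}\,x = {\rm Im}\,y$, and the size of a weight depends only on $m-n$. It is
$O(|s|^{|m-n|})$, while the corresponding entry of the resolvent is
$O(|s|^{-|m-n|-1})$. Hence all the multiple scattering disappears in the limit.
There is no induction, no auxiliary forward problem and no use of a bound on
the support, and the resulting formula is linear in the data.

According to \cite{IsMo}, an inverse scattering result on the lattice had been
announced by Eskina \cite{Es66}; we have not seen that note. Ando \cite{An13}
adapted the argument of \cite{IsKo} to the hexagonal lattice. Isozaki-Morioka
\cite{IsMo} and Ando-Isozaki-Morioka \cite{AIM18} solved the harder problem with
one fixed energy, by means of a Rellich type theorem, an exterior boundary value
problem and the Dirichlet-to-Neumann map. See \cite{BEILL} for the recovery of
the graph structure, and Novikov-Sharma \cite{NoSh} for the linearized problem.

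In \S 2, we define the scattering amplitude and check that it is analytic in the
energy. The reconstruction is carried out in \S 3, which ends with two
extensions. Every lemma that we need is proved here; in particular, the Mourre
theory of \cite{IsKo} is not used. The trace formulae of \cite{IsKo} are
independent of the inverse problem and are not discussed.

We write $|n| = |n_1| + \cdots + |n_d|$ for $n \in {\bf Z}^d$, and put
${\bf T}^d = {\bf R}^d/(2\pi{\bf Z})^d$,
$$
{\bf C}_+ = \{z \in {\bf C}\, ;\, {\rm Im}\,z > 0\}, \quad
Q = \{s \in {\bf C}\, ;\, {\rm Re}\,s > 0,\ {\rm Im}\,s > 0\}.
$$
The set of eigenvalues of $\widehat H$, which is at most countable, is denoted by
$\sigma_p(\widehat H)$. The square root and the arcsine are the principal
branches.


\section{Schr{\"o}dinger operators on the lattice}

\subsection{Scattering amplitude}
Let $d \geq 2$. On $\ell^2({\bf Z}^d)$, we consider
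$\widehat H = \widehat H_0 + \widehat V$, where
$$
\big(\widehat H_0\widehat f\big)(n) = \frac{d}{2}\,\widehat f(n)
- \frac14\sum_{|m-n|=1}\widehat f(m),
$$
and $\widehat V$ is the multiplication by a function with the following property.

\medskip
\noindent
{\bf (A)} {\it $\widehat V$ is real, and its support
$\Omega \subset {\bf Z}^d$ is finite.}

\medskip
\noindent
Under the Fourier series, $\widehat H_0$ becomes the multiplication by
$$
h(x) = \frac12\Big(d - \sum_{j=1}^d\cos x_j\Big).
$$
Thus the $(m,n)$ entry of $\widehat R_0(z) = (\widehat H_0 - z)^{-1}$ is
$r_0(m-n,z)$, where
\begin{equation}
r_0(n,z) = (2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{e^{in\cdot x}}{h(x)-z}\,dx.
\label{S2r0}
\end{equation}
For $z \in {\bf C}_+$, let $r_{mn}(z)$ be the entries of
$\widehat R(z) = (\widehat H - z)^{-1}$. The operator
$\widehat T(z) = \widehat V - \widehat V\widehat R(z)\widehat V$ has the entries
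\begin{equation}
t_{mn}(z) = \widehat V(n)\delta_{mn} - \widehat V(m)\,r_{mn}(z)\,\widehat V(n),
\label{S2tmn}
\end{equation}
which vanish unless $m, n \in \Omega$.

For $\lambda \in (0,d)\setminus{\bf Z}$, we equip the surface
$M_{\lambda} = \{x \in {\bf T}^d\, ;\, h(x) = \lambda\}$ with its surface measure
divided by $|\nabla h|$. For
$\lambda \in (0,d)\setminus\big({\bf Z}\cup\sigma_p(\widehat H)\big)$, the
{\it scattering amplitude} $A(\lambda)$ is the operator on $L^2(M_{\lambda})$
with the kernel
\begin{equation}
A(\lambda;x,y) = (2\pi)^{-d}\sum_{m,n\in\Omega}
t_{mn}(\lambda+i0)\,e^{-im\cdot x + in\cdot y}, \quad x, y \in M_{\lambda}.
\label{S2Amplitude}
\end{equation}
The boundary values exist by Lemma \ref{Continuation} below. Being continuous,
the kernel is determined at every point by the operator $A(\lambda)$.

Formula (\ref{S2Amplitude}) is the definition of $A(\lambda)$ in
\cite[Theorem 3.6]{IsKo}, written in terms of matrix entries. The S-matrix is
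$\mathcal S(\lambda) = 1 - 2\pi iA(\lambda)$ by stationary scattering theory (see
\cite{Ya92}), so that it carries the same information. Our proofs use only
(\ref{S2Amplitude}).

\subsection{Analyticity in the energy}
We use a contour deformation of the kind which is standard in the theory of
resonances (cf. \cite{Ge90}).

\begin{lemma}\label{Continuation}
Each $t_{mn}(z)$ extends analytically from ${\bf C}_+$ to a neighborhood of any
$\lambda \in {\bf R}\setminus\big({\bf Z}\cup\sigma_p(\widehat H)\big)$.
\end{lemma}

Proof. For $x_j = u_j - i\tau_j\sin u_j$ with $-\pi \leq u_j \leq \pi$ and
$0 \leq \tau_j \leq 1$, we have
$$
{\rm Im}\,h(x) = -\frac12\sum_{j=1}^d\sin u_j\,\sinh(\tau_j\sin u_j) \leq 0.
$$
Hence, for $z \in {\bf C}_+$, Cauchy's theorem in each variable moves the
integral (\ref{S2r0}) to the contour $\Gamma$ on which all $\tau_j = 1$. On
$\Gamma$, $h(x)$ is real only if all $\sin u_j = 0$, and then $h(x) \in {\bf Z}$.
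So the complement of the compact set $h(\Gamma)$ has a connected component
$\mathcal O$ containing ${\bf C}_+\cup({\bf R}\setminus{\bf Z})$, and the integral
over $\Gamma$ continues $r_0(n,z)$ analytically to $\mathcal O$.

The resolvent equation gives
$(1 + \widehat V\widehat R_0(z))\widehat T(z) = \widehat V$, that is,
$$
t_{mn}(z) + \sum_{l\in\Omega}\widehat V(m)\,r_0(m-l,z)\,t_{ln}(z)
= \widehat V(n)\delta_{mn}, \quad m, n \in \Omega.
$$
The determinant of this finite system tends to $1$ as ${\rm Im}\,z \to \infty$.
By Cramer's rule, $t_{mn}$ extends meromorphically to $\mathcal O$. If
$\lambda \notin \sigma_p(\widehat H)$, the spectral theorem shows that
$\epsilon\,r_{mn}(\lambda + i\epsilon) \to 0$ as $\epsilon \downarrow 0$. By
(\ref{S2tmn}), $\lambda$ is then not a pole of $t_{mn}$. \qed


\section{Inverse scattering}

We first find pairs of momenta with equal energies and a prescribed difference
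$\xi \in (-\pi,\pi)^d$. The addition formula for the cosine reads
\begin{equation}
h\Big(k \pm \frac{\xi}{2}\Big) = \frac d2
- \frac12\sum_{j=1}^d\cos k_j\cos\frac{\xi_j}{2}
\pm \frac12\sum_{j=1}^d\sin k_j\sin\frac{\xi_j}{2}.
\label{S3Addition}
\end{equation}
Since $d \geq 2$, we can choose $\eta \in {\bf R}^d$ such that
\begin{equation}
\sum_{j=1}^d\eta_j\sin\frac{\xi_j}{2} = 0, \quad \max_j|\eta_j| = 1.
\label{S3eta}
\end{equation}
The last sum in (\ref{S3Addition}) vanishes if $\sin k_j = s\eta_j$ for all $j$.
We therefore put
\begin{equation}
\begin{split}
k_j(s) &= \arcsin(s\eta_j), \quad
c_j(s) = \cos k_j(s) = \sqrt{1 - s^2\eta_j^2}, \\
\lambda(s) &= \frac d2 - \frac12\sum_{j=1}^dc_j(s)\cos\frac{\xi_j}{2},
\end{split}
\label{S3Curve}
\end{equation}
and $k(s) = (k_1(s),\cdots,k_d(s))$. These functions are analytic on
${\bf C}\setminus\big((-\infty,-1]\cup[1,\infty)\big)$.

\begin{lemma}\label{Curve}
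(1) For $0 < s < 1$, $\lambda(s)$ is strictly increasing with values in $(0,d)$,
and $k(s) \pm \xi/2 \in M_{\lambda(s)}$. \\
\noindent
(2) Let $\gamma = \frac12\sum_{j}|\eta_j|\cos(\xi_j/2) > 0$. For $s \in Q$, we have
$$
\lambda(s) \in {\bf C}_+, \quad |\lambda(s)| \geq \gamma|s| - d, \quad
|e^{\pm ik_j(s)}| \leq 2|s| + 1.
$$
\end{lemma}

Proof. Note that $0 < \cos(\xi_j/2) \leq 1$, and that $c_j = 1$ if $\eta_j = 0$.
For $0 < s < 1$, $k(s)$ is real, and each $c_j(s)$ with $\eta_j \neq 0$ is
strictly decreasing with values in $(0,1)$. Together with (\ref{S3Addition}),
this proves (1).

Let $s \in Q$. Since ${\rm Im}\,s^2 > 0$, we have ${\rm Im}\,c_j < 0$ whenever
$\eta_j \neq 0$. Hence $\lambda(s) \in {\bf C}_+$. Both $c_j$ and
$b_j = -i|\eta_j|s$ lie in the closed fourth quadrant, so that
$$
|c_j - b_j|^2 \leq |c_j - b_j|\,|c_j + b_j| = |c_j^2 - b_j^2| = 1.
$$
It follows that $|\lambda(s) - i\gamma s| \leq d$ and
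$|e^{\pm ik_j}| = |c_j \pm is\eta_j| \leq 2|s| + 1$. \qed

\medskip
The next estimate is a form of \cite[Lemma 4.3]{IsKo}. We obtain it directly
from the Neumann series.

\begin{lemma}\label{Decay}
If $z \in {\bf C}_+$ and $|z| \geq 2\|\widehat H\|$, then
$$
|r_{mn}(z)| \leq \frac{2}{|z|}\bigg(\frac{\|\widehat H\|}{|z|}\bigg)^{|m-n|}.
$$
\end{lemma}

Proof. We have $\widehat R(z) = -\sum_{p\geq0}z^{-p-1}\widehat H^p$. Since
$\widehat H$ couples only neighboring sites, the $(m,n)$ entry of $\widehat H^p$
vanishes for $p < |m-n|$. For the other $p$, it is bounded by
$\|\widehat H\|^p$, and we sum the geometric series. \qed

\medskip
These two lemmas yield the reconstruction.

\begin{theorem}\label{Main}
Let $d \geq 2$, and assume (A). Then $\widehat V$ can be reconstructed from the
operators $A(\lambda)$,
$\lambda \in (0,d)\setminus\big({\bf Z}\cup\sigma_p(\widehat H)\big)$. Namely, for
$\xi \in (-\pi,\pi)^d$ and $\eta$ as in (\ref{S3eta}), the function
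\begin{equation}
F_{\xi}(s) = (2\pi)^d
A\Big(\lambda(s)\,;\,k(s)+\frac{\xi}{2},\,k(s)-\frac{\xi}{2}\Big),
\label{S3Data}
\end{equation}
given for those $s \in (0,1)$ with
$\lambda(s) \notin {\bf Z}\cup\sigma_p(\widehat H)$, has a unique analytic
continuation to $Q$. It satisfies
\begin{equation}
F_{\xi}(s) = \sum_{n\in{\bf Z}^d}\widehat V(n)e^{-in\cdot\xi} + O(|s|^{-1}),
\quad Q \ni s \to \infty,
\label{S3Born}
\end{equation}
and consequently
\begin{equation}
\widehat V(n) = (2\pi)^{-d}\int_{(-\pi,\pi)^d}e^{in\cdot\xi}
\Big(\lim_{Q\ni s\to\infty}F_{\xi}(s)\Big)d\xi, \quad n \in {\bf Z}^d.
\label{S3Inversion}
\end{equation}
\end{theorem}

Proof. By Lemma \ref{Curve} (1), the data define (\ref{S3Data}) for all but
countably many $s \in (0,1)$. For these $s$, (\ref{S2Amplitude}) becomes
\begin{equation}
F_{\xi}(s) = \sum_{m,n\in\Omega}t_{mn}(\lambda(s))\,
e^{-i(m+n)\cdot\xi/2}\,e^{i(n-m)\cdot k(s)}.
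\label{S3Sum}
\end{equation}
The right-hand side is analytic in $Q$, because $\lambda(Q) \subset {\bf C}_+$.
By Lemma \ref{Continuation}, it extends analytically to a disc around any
$s_0 \in (0,1)$ with $\lambda(s_0) \notin {\bf Z}\cup\sigma_p(\widehat H)$. The
values (\ref{S3Data}) near $s_0$ give its Taylor series at $s_0$, and hence, by
analytic continuation, its values on $Q$.

Now insert (\ref{S2tmn}) into (\ref{S3Sum}). The terms
$\widehat V(n)\delta_{mn}$ contribute exactly
$\sum_n\widehat V(n)e^{-in\cdot\xi}$. For large $s \in Q$, Lemma \ref{Curve} (2)
gives
$$
|\lambda(s)| \geq \frac{\gamma|s|}{2} \geq 2\|\widehat H\|, \quad
|e^{i(n-m)\cdot k(s)}| \leq (3|s|)^{|m-n|}.
$$
By Lemma \ref{Decay}, we then have
\begin{equation}
\Big|F_{\xi}(s) - \sum_n\widehat V(n)e^{-in\cdot\xi}\Big| \leq
\frac{4}{\gamma|s|}\sum_{m,n\in\Omega}|\widehat V(m)\widehat V(n)|
\bigg(\frac{6\|\widehat H\|}{\gamma}\bigg)^{|m-n|}.
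\label{S3Error}
\end{equation}
The last sum is finite and independent of $s$. This proves (\ref{S3Born}), and
(\ref{S3Inversion}) is the formula for the Fourier coefficients. \qed

\medskip
The same argument needs fewer data, and applies to more potentials, than stated
above.

\begin{remark}
The energies in any non-empty open interval $I \subset (0,d)$ suffice. Suppose
first that $I$ meets $(0,d/2)$. For $\xi = 0$ and
$\eta = \eta^{(0)} = (1,\cdots,1)$, the function $\lambda(s)$ maps $(0,1)$ onto
$(0,d/2)$. Hence its range on $(0,1)$ meets $I$ whenever $(\xi,\eta)$ is close to
$(0,\eta^{(0)})$. For small $\epsilon > 0$, the vector $\eta^{(0)}$ satisfies
(\ref{S3eta}) at $\xi^{(0)} = (\epsilon,-\epsilon,0,\cdots,0)$. For $\xi$ near
$\xi^{(0)}$, we obtain an admissible $\eta$ near $\eta^{(0)}$ by projecting
$\eta^{(0)}$ onto the hyperplane in (\ref{S3eta}) and normalizing. Choosing $s_0$
with $\lambda(s_0) \in I$ in the proof above, we find
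$\sum_n\widehat V(n)e^{-in\cdot\xi}$ on an open set of $\xi$, hence everywhere by
analyticity. If $I \subset (d/2,d)$, we replace $k(s)$ by
$k(s) + (\pi,\cdots,\pi)$, $\lambda(s)$ by $d - \lambda(s)$, and $Q$ by its
reflection in the real axis. Lemma \ref{Curve} (2) remains true by complex
conjugation, and the rest is unchanged.
\end{remark}

\begin{remark}
Theorem \ref{Main} also holds for real potentials of infinite support such that
$\sum_n|\widehat V(n)|C^{|n|} < \infty$ for every $C > 0$, with $A(\lambda)$ still
defined by (\ref{S2Amplitude}). To see this, let $W = |\widehat V|^{1/2}$ and
$J = {\rm sgn}\,\widehat V$. For large $z \in {\bf C}_+$, the Neumann series gives
$$
\widehat T(z) = WX(z)W, \quad
X(z) = \big(1 + JW\widehat R_0(z)W\big)^{-1}J \quad {\rm on} \quad
\ell^2(\Omega).
$$
The integral over $\Gamma$ shows that
$|r_0(n,z)| \leq e^{|n|}/{\rm dist}\,(z,h(\Gamma))$ on $\mathcal O$. So
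$JW\widehat R_0(z)W$ extends to $\mathcal O$ as an analytic family of
Hilbert-Schmidt operators. The analytic Fredholm theorem
(\cite[Theorem VI.14]{ReSi80}) states that, for an analytic family $K(z)$ of
compact operators on a connected open set, $(1 + K(z))^{-1}$ is meromorphic if it
exists at one point. Thus $X(z)$ is meromorphic on $\mathcal O$. A pole of $X$ is a
pole of some $t_{mn}$, and these are excluded from
${\bf R}\setminus\big({\bf Z}\cup\sigma_p(\widehat H)\big)$ as in Lemma
\ref{Continuation}. Since $|t_{mn}(z)| \leq \|X(z)\|W(m)W(n)$, the series
(\ref{S2Amplitude}) and (\ref{S3Sum}) converge locally uniformly. The sum in
(\ref{S3Error}) is finite as well, and the proof of Theorem \ref{Main} applies.
\end{remark}


\end{document}
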